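\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\title{Thue equations in algebraic points of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
We count the solutions of a Thue equation $F(x,y)=\pm1$ of degree $n$ in algebraic integers, without fixing a number field. For an absolute constant $c>0$, the ratios $x/y$ of degree at most $n^c$ fall into $\ll n$ conjugacy classes. Equivalently, only $\ll n$ irreducible binary forms of degree at most $n^c$ have resultant $\pm1$ with $F$. The order of this bound is best possible, and it extends the theorem of Bombieri and Schmidt on rational solutions. For forms of degree $k$ the previous bound was $n^{O(k^3)}$. If the resultant may be composed of $s-1$ given primes, with $s\le n^c$, we obtain the bound $\ll ns$.
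\end{abstract}
\maketitle

\section{Introduction}

Consider an irreducible form $F\in\Z[x,y]$ whose degree $n$ is at least $3$. By a theorem of Thue \cite{Th}, the equation
\begin{equation}\label{thue}
F(x,y)=\pm1
\end{equation}
has only finitely many solutions in rational integers. Bombieri and Schmidt \cite{BS} proved that their number is $\ll n$, and no bound of smaller order holds for all $F$. (Implied constants are absolute unless a subscript indicates otherwise.) Later work has reduced the constant, mostly for forms of large discriminant; see \cite{Ak} and \cite{Ch}.

We are interested in the solutions of \eqref{thue} in algebraic integers $x,y$ for which the point $\xi=(x:y)$ has degree at most $k$. The field $\Q(\xi)$ is not fixed in advance. If $G\in\Z[x,y]$ is the primitive irreducible form vanishing at $\xi$, then $\xi$ comes from such a solution exactly when
\begin{equation}\label{res}
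R(F,G)=\pm1,
\end{equation}
where $R$ denotes the resultant. Equation \eqref{res}, with $G$ unknown, is called a \emph{resultant equation}. More generally, let $S=\{\infty,p_1,\dots,p_{s-1}\}$ be a set of $s$ places of $\Q$, and let $\Z_S^*$ be the group generated by $-1,p_1,\dots,p_{s-1}$. The counterpart of the Thue--Mahler equation is
\begin{equation}\label{resS}
R(F,G)\in\Z_S^*.
\end{equation}

Wirsing \cite{Wi} showed that \eqref{res} has finitely many solutions of degree $k$ when $n$ is large enough in terms of $k$. Schmidt \cite{Sc} proved this for $n>2k$, and Schlickewei \cite{Sl} and Gy\H{o}ry \cite{Gy} extended his result to \eqref{resS} and beyond. The condition $n>2k$ cannot be relaxed: if $F=x^{2k}-2y^{2k}$, then $ux^k-vy^k$ satisfies \eqref{res} whenever $v^2-2u^2=\pm1$.

Evertse's theorem on decomposable form equations \cite{E95} shows that, for $n>2k$, equation \eqref{resS} has at most
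\begin{equation}\label{old}
n^{O(k^3s)}
\end{equation}
primitive solutions of degree at most $k$; see \cite{BEG} for a survey of resultant equations. More is known about irreducible solutions whose height is large in terms of $F$. For these, Evertse \cite{E02} gave a bound that grows roughly like $n^k$. When $n$ is large compared with $k^2$, his quantitative form of Wirsing's theorem \cite{E97a} leads to the bound $\ll_k n\log n\log\log n$. These results concern \eqref{res}, and they do not count the solutions of smaller height. As far as we know, it has remained open for every $k\ge2$ whether the number of all irreducible solutions grows linearly with $n$, as it does for $k=1$.

We prove that it does. Moreover, the implied constant does not depend on $k$, and $k$ may be as large as a power of $n$.

\begin{thm}\label{th1}
There is an absolute constant $c>0$ with the following property. If $F\in\Z[x,y]$ is an irreducible form of degree $n\ge3$, then \eqref{res} has
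$$\ll n$$
solutions in irreducible forms $G\in\Z[x,y]$ with $1\le\deg G\le n^c$.
\end{thm}

For example, if $\alpha$ is an algebraic integer of degree $n\ge 3$, then the algebraic integers $\xi$ of degree at most $n^c$ for which $\alpha-\xi$ is a unit lie in $\ll n$ conjugacy classes provided that $\alpha'-\xi$ is a unit for every conjugate $\alpha'$ of $\alpha$. Theorem \ref{th1} is the case $s=1$ of the next result.

\begin{thm}\label{th2}
There is an absolute constant $c>0$ with the following property. Let $F\in\Z[x,y]$ be an irreducible form of degree $n\ge3$, let $\alpha$ be a root of $F(x,1)$, and suppose that $s\le n^c$. Denote by $r$ the number of places of $\Q(\alpha)$ above $S$, so that $n/2\le r\le ns$. Then \eqref{resS} has
$$\ll r$$
solutions in primitive irreducible forms $G\in\Z[x,y]$ with $1\le\deg G\le n^c$.
\end{thm}

For linear $G$ this may be compared with Evertse's bound $(5\cdot10^6n)^s$ for the Thue--Mahler equation \cite{E97b}, which holds for all $s$. Our constant $c$ is effectively computable but small. We obtain nothing new for degrees between $n^c$ and $n/2$.

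The order of the bound in Theorem \ref{th1} is attained in each fixed degree. Let $G_1,\dots,G_m$ be distinct irreducible forms of degree $k$ with $G_j(1,0)=1$, where $m=\lfloor n/k\rfloor$. The form
\begin{equation}\label{example}
F=y^n+2x^{n-km}G_1\cdots G_m
\end{equation}
is irreducible by Eisenstein's criterion, and $R(F,G_j)=\pm1$ for every $j$.

\begin{cor}\label{cor}
Let $F\in\Z[x,y]$ be an irreducible form of degree $n\ge3$, and let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] If $n>2k$, then \eqref{resS} has $\ll_{k,s}n$ primitive irreducible solutions of degree $k$.
\item[(ii)] If $k\le n^c$, then \eqref{res} has at most $(Cn/k)^k$ solutions of degree $k$, reducible or not, where $C$ is absolute. For suitable $F$ it has at least $(n/k)^k$.
\end{enumerate}
\end{cor}

For (i), use Theorem \ref{th2} if $n^c\ge\max(k,s)$ and \eqref{old} otherwise. For (ii), recall that the resultant is multiplicative. Up to sign, a solution of degree $k$ is therefore a product of at most $k$ of the $M\ll n$ forms counted in Theorem \ref{th1}. This leaves at most $2\binom{M+k}{k}\le(Cn/k)^k$ possibilities. On the other hand, the form \eqref{example} built from $n$ linear forms has at least $\binom{n+k-1}{k}\ge(n/k)^k$ solutions of degree $k$.

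\section{Preliminaries}

\subsection{Heights and chordal distance}

For each place $v$ of $\Q$ we fix an extension $|\cdot|_v$ of the usual absolute value to $\Qb$. We write $h$ for the absolute logarithmic Weil height, with $h(\infty)=0$. The height of a polynomial $\Phi$ is the projective height of its vector of coefficients. If these are integers, $\|\Phi\|$ denotes the sum of their absolute values. We use the basic properties of heights \cite[Chapter 1]{BG} freely. In particular, a root of a nonzero polynomial $p$ has height at most $h(p)+\log2$, and $\big|\log|\beta|_v\big|\le[\Q(\beta):\Q]\,h(\beta)$ for $\beta\ne0$.

If $\zeta,\zeta'\in\PP^1(\Qb)$ are represented by vectors $\bm\zeta,\bm\zeta'$, put
$$
\delta_v(\zeta,\zeta')=\frac{|\det(\bm\zeta,\bm\zeta')|_v}{|\bm\zeta|_v\,|\bm\zeta'|_v},
\qquad \lambda_v=-\log\delta_v.
$$
Here vectors carry the Euclidean norm for $v=\infty$ and the maximum norm otherwise. Then $\delta_v$ is a metric bounded by $1$, and it is an ultrametric for finite $v$. Hence $\lambda_v\ge0$ and
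\begin{equation}\label{tri}
\min\big(\lambda_v(\theta,\zeta),\lambda_v(\theta,\zeta')\big)\le\lambda_v(\zeta,\zeta')+\log2.
\end{equation}
Let $K$ be a number field, let $\zeta\in\PP^1(K)$, and let $\theta\ne\zeta$ have conjugates $\theta^{(1)},\dots,\theta^{(l)}$ over $K$. The product formula gives Liouville's inequality in the form
\begin{equation}\label{liou}
\frac1l\sum_{j=1}^l\lambda_v(\theta^{(j)},\zeta)\le[K:\Q]\big(h(\theta)+h(\zeta)+\log2\big).
\end{equation}

We also need a bounded substitute for $\lambda_v$. For $T>0$ define
$$
\lambda_{v,T}=-\tfrac12\log\big(\delta_v^2+e^{-2T}(1-\delta_v^2)\big).
$$

\begin{lemma}\label{kernel}
The kernel $\lambda_{v,T}$ is positive semidefinite. It satisfies $0\le\lambda_{v,T}\le\min(\lambda_v,T)$, and off the diagonal $\lambda_v-\lambda_{v,T}\le e^{2(\lambda_v-T)}$.
\end{lemma}

\begin{proof}
The inequalities follow directly from the definition. For $v=\infty$, the kernel $\kappa=1-\delta_v^2$ is the squared modulus of the Hermitian product of unit representatives. By the Schur product theorem all its powers are positive semidefinite, and hence so is
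$\lambda_{v,T}=\sum_{j\ge1}(1-e^{-2T})^j\kappa^j/(2j)$.
For finite $v$, note that $\lambda_{v,T}$ is a nonnegative decreasing function of $\delta_v$. On any finite set it is thus a nonnegative combination of indicator functions of relations $\delta_v\le\epsilon$. These are equivalence relations, so their indicator functions are positive semidefinite.
\end{proof}

\subsection{Resultants and units}\label{ssunits}

Every point of $\PP^1(\Qb)$ is represented by a \emph{primitive vector}, that is, by a pair of algebraic integers generating the unit ideal. By Gauss's lemma, a primitive form $G\in\Z[x,y]$ equals an algebraic unit times $\prod_j\det(\bm x,\bm\xi_j)$, where the $\bm\xi_j$ are primitive vectors representing its roots. Suppose that $F$ is also primitive, with corresponding vectors $\bm\alpha_i$. Then $R(F,G)$ is a unit times $\prod_{i,j}\det(\bm\alpha_i,\bm\xi_j)$.

We call an algebraic number an $S$-unit (an $S$-integer) if it is a unit (is integral) at all places not above $S$. Thus \eqref{resS} holds if and only if all $G(\bm\alpha_i)$ are $S$-units. Likewise \eqref{res} holds if and only if all $F(\bm\xi_j)$ are units. Dividing $\bm\xi_j$ by an $n$-th root of $F(\bm\xi_j)$ gives the correspondence between \eqref{thue} and \eqref{res}.

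\subsection{Small points and Roth's lemma}

The next lemma is a weak form of the quantitative Bogomolov theorem of David and Philippon \cite{DP}. Sharper estimates are in \cite{AV}.

\begin{lemma}\label{bogo}
There is an absolute constant $C_0$ as follows. Let $D\ge2$, and consider an irreducible curve in $\mathbb{G}_m^2$ over $\Qb$, of degree at most $D$, that is not a translate of a subtorus. Then at most $D^{C_0}$ of its points $(a,b)$ satisfy $h(a)+h(b)\le D^{-C_0}$.
\end{lemma}

Given positive integers $q_1,q_2,q_3$, the \emph{index} of a nonzero polynomial in three variables at a point is the least value of $\sum_ji_j/q_j$ over the exponents $(i_1,i_2,i_3)$ that occur in its Taylor expansion there. We use Roth's lemma \cite[Lemma 6.3.7]{BG} in three variables.

\begin{lemma}\label{roth}
Let $A\in\Qb[x_1,x_2,x_3]$ be nonzero, of degree at most $q_j$ in $x_j$. Let $\eta_1,\eta_2,\eta_3\in\Qb$ and $0<\sigma\le1/2$. Suppose that $q_2\le\sigma q_1$, $q_3\le\sigma q_2$, and
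$$\min_jq_jh(\eta_j)\ge\sigma^{-1}\big(h(A)+12q_1\big).$$
Then the index of $A$ at $(\eta_1,\eta_2,\eta_3)$ is at most $6\sigma^{1/4}$.
\end{lemma}

\section{General strategy for Theorem \ref{th2}}\label{sstrategy}

We may assume that $F$ is primitive. Let $\alpha_1,\dots,\alpha_n$ be the roots of $F(x,1)$, and from now on put
$$k=n^c,\qquad L=n^{2/5}.$$
If $k<2$, then $s=1$ and $G$ is linear, so Theorem \ref{th2} is the theorem of Bombieri and Schmidt. We therefore assume that $k\ge2$. The exponents implicit in $k^{O(1)}$ are absolute and do not depend on $c$. For a fixed $\epsilon>0$, a given factor $k^{O(1)}$, and in particular a numerical constant, is at most $n^\epsilon$ once $c$ is small enough. We use this finitely many times, without further comment.

A \emph{solution} is a primitive irreducible form $G$ with $1\le\deg G\le k$ that satisfies \eqref{resS}, taken up to sign. We fix a finite set $\cG$ of solutions and prove that $|\cG|\ll r$. All solutions below belong to $\cG$. The degrees of $G,G',G_0,\dots$ are written $g,g',g_0,\dots$.

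The height of a solution is not a useful measure of its size. Suppose for instance that $F=F_0(P,Q)$, where $P,Q$ are forms of the same degree with $R(P,Q)=\pm1$. Every solution for $F_0$ then gives one for $F$ by substitution, and these may all have huge height merely because $P$ and $Q$ do. We measure instead how far the solutions are from one another.

\medskip
\noindent\textbf{Definition of the distance.} For $v\in S$ and $1\le i\le n$, let
$$
\ell_G(v,i)=\frac1g\Big(\log|G(\alpha_i,1)|_v-\frac1n\sum_{l=1}^n\log|G(\alpha_l,1)|_v\Big),
$$
and put
$$
d(G,G')=\frac1{2n}\sum_{v\in S}\sum_{i=1}^n|\ell_G(v,i)-\ell_{G'}(v,i)|.
$$

This is a pseudometric on $\cG$. The number $\ell_G(v,i)$ depends only on $G$ and on the place of $\Q(\alpha)$ defined by $(v,i)$. We choose one pair $(v,i)$ for each of the $r$ places above $S$, and refer to these pairs as \emph{places}.

The quotient $f=G^{g'}/G'^{\,g}$ is a rational function of degree $gg'$ on $\PP^1$, and by \S\ref{ssunits} its values $f(\alpha_i)$ are conjugate $S$-units. Let $\gamma^n=\prod_lf(\alpha_l)$. Applying the product formula to the $S$-unit $f(\alpha)^n/\gamma^n$ of $\Q(\alpha)$, we find
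\begin{equation}\label{dh}
h\big(f(\alpha_i)/\gamma\big)=gg'\,d(G,G')\qquad(1\le i\le n).
\end{equation}

\medskip
\noindent\textbf{Definition of $N(t)$.} Let $N(t)$ be the maximum, over $G_0\in\cG$, of the number of $G\in\cG$ with $d(G,G_0)\le t$.

\begin{prop}\label{psmall}
We have $N(1)\le3r$, and $N(t)\le2r+N(n^{-1/20}t)$ for all $t\ge1$.
\end{prop}

We may suppose that $|\cG|>3r$. Let $\rho$ be the least number with $N(\rho)>3r$. By Proposition \ref{psmall}, $\rho>1$. Fix a solution $G_0$ that has more than $3r$ solutions within distance $\rho$, and write
\begin{equation}\label{ty}
t_G=d(G,G_0),\qquad y_G=\ell_G-\ell_{G_0}.
\end{equation}

\medskip
\noindent\textbf{Definitions of small, large and attached solutions.} A solution $G$ is \emph{small} if $t_G\le n^4\rho$, and \emph{large} otherwise. A large solution is \emph{attached} to the place $(v,i)$ if $y_G(v,i)\le-Lt_G$.

\begin{prop}\label{pfree}
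The number of large solutions that are attached to no place is $\ll n^{19/20}\log^2n$.
\end{prop}

\begin{prop}\label{pattached}
At most $24$ large solutions are attached to any given place.
\end{prop}

Applying Proposition \ref{psmall} $81$ times shows that there are at most $162r+N(n^{-1/20}\rho)\le165r$ small solutions. By Propositions \ref{pfree} and \ref{pattached} there are $\ll r$ large ones. So the three propositions imply Theorem \ref{th2}.

The main step is Proposition \ref{pball}. It says that all but $O(r)$ of the solutions in a ball lie in a much smaller ball. To prove it we pass to the subfield of $\Q(x)$ generated by the solutions in the ball. This subfield has a coordinate in which all the relevant points have small height, by the results of section \ref{sfunctions}. In that coordinate the solutions give almost orthogonal vectors for a truncated logarithmic energy. Such regularized energies are familiar from the work of Favre and Rivera-Letelier \cite{FR} on equidistribution, and we use them as in the large sieve. This is done in section \ref{sball}. Sections \ref{ssmall}, \ref{sfree} and \ref{sattached} contain the proofs of the three propositions above.

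\section{Rational functions of small height at the roots}\label{sfunctions}

In this section $D\ge2$, $2D^2<n$ and $H\ge1$. We say that $u\in\Qb(x)$ has \emph{type $(D,H)$} if it is nonconstant, has degree at most $D$, and takes at each $\alpha_i$ a finite value of height at most $H$. Nothing is assumed about the coefficients of $u$.

\begin{lemma}\label{relation}
Let $u,w$ have type $(D,H)$, and let $\Phi\in\Qb[X,Y]$ be irreducible with $\Phi(u,w)=0$. Then $\Phi$ has degree at most $D$ in each variable and $h(\Phi)\le D^{O(1)}H$. At every zero $\xi$ of $w$ we have $h(u(\xi))\le D^{O(1)}H$.
\end{lemma}

\begin{proof}
We have $\deg_Y\Phi=[\Qb(u,w):\Qb(u)]\le D$, and similarly $\deg_X\Phi\le D$. Let $\Psi$ be a polynomial whose partial degrees are at most those of $\Phi$, and suppose that it vanishes at all the points $(u(\alpha_i),w(\alpha_i))$. The function $\Psi(u,w)$ has degree at most $2D^2<n$ and has $n$ zeros. So it is zero, and $\Psi$ is a constant multiple of $\Phi$.

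The coefficient vector of $\Phi$ therefore spans the kernel of a matrix with $M\le(D+1)^2$ columns, whose rows have height at most $2DH$. Cramer's rule gives $h(\Phi)\le2MDH+\log M!$.

Finally, $\Phi(X,0)\ne0$ because $\Phi$ is irreducible and $w\ne0$. The value $u(\xi)$ is either $\infty$ or a root of $\Phi(X,0)$, which proves the last assertion.
\end{proof}

When $u,w\in\Q(x)$ we take $\Phi$ with coprime integer coefficients. Then $\log\|\Phi\|\le D^{O(1)}H$.

Next we need a parameter of small height on the curve $\Phi=0$. Bounds of this kind for curves of genus zero were obtained by Poulakis \cite{Po}. We give a direct proof of the version that we use.

\begin{lemma}\label{param}
Let $u,w\in\Q(x)$ have type $(D,H)$. There are a number field $K$ of degree at most $D$ and a function $z$ with $K(z)=K(u,w)$ such that
$$h(z(\xi))\le h(u(\xi))+D^{O(1)}H\qquad\text{for all }\xi\in\PP^1(\Qb).$$
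\end{lemma}

\begin{proof}
Choose an integer $0\le a\le2D^2$ that is not a root of the resultant of $\Phi$ and $\Phi_Y$ with respect to $Y$. Then $\Phi(a,Y)$ has a simple root $b$, and $h(b)\le D^{O(1)}H$. Put $K=\Q(b)$ and write
\begin{equation}\label{local}
\frac{\Phi(a+\tau,b+\sigma)}{\Phi_Y(a,b)}=\sigma-\sum_{2i+j\ge2}c_{ij}\tau^i\sigma^j.
\end{equation}
The vector formed by $1$ and the $c_{ij}$ has height at most $D^{O(1)}H$. The point $(a,b)$ is a smooth $K$-rational point of the curve, with local parameter $\tau=u-a$. By L\"uroth's theorem $K(u,w)=K(z)$ for some $z$. After a M\"obius transformation over $K$, the expansion of $z$ at this point is
$$z(\tau)=\tau^{-1}+O(\tau).$$
Write $u-a=f(z)$ with $f\in K(X)$.

Fix $\xi$ and put $\zeta=z(\xi)$. We may assume that $\zeta\ne\infty$. Let $q=1/f(\zeta)$ if $f(\zeta)\ne0,\infty$, and let $q=0$ otherwise. Then $h(q)\le h(u(\xi))+O(\log D)$.

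In the rest of this proof $v$ is any place of $K(\zeta)$, and we work in a complete algebraically closed extension at $v$. Put $B_v=2\max(1,\sum|c_{ij}|_v)$ if $v$ is archimedean, and $B_v=\max(1,\max|c_{ij}|_v)$ otherwise. We claim that the power series $\sigma(\tau)$ with $\sigma(0)=0$ that annihilates \eqref{local} converges for $|\tau|_v<B_v^{-2}$. For archimedean $v$, the sum in \eqref{local} has modulus at most $1/(2B_v)$ when $|\tau|_v<B_v^{-2}$ and $|\sigma|_v=1/B_v$. By Rouch\'e's theorem there is exactly one root with $|\sigma|_v<1/B_v$, and it is holomorphic in $\tau$. For finite $v$, substitute $\tau=\pi^2\tau'$ and $\sigma=\pi\sigma'$, where $|\pi|_v=1/B_v$. The equation becomes $\sigma'=\sum c_{ij}\pi^{2i+j-1}\tau'^i\sigma'^j$. Its coefficients are integral, and hence so are those of its solution $\sigma'(\tau')$. This proves the claim.

Since $z$ is a rational function of $u$ and $w$, it follows that $z(\tau)$ is meromorphic on this disc. The identity $f(z(\tau))=\tau$ shows that $z(\tau)$ is injective. It also shows that $z(\tau)$ omits the value $\zeta$ for $|\tau|_v<1/R_v$, where $R_v=\max(B_v^2,|q|_v)$. Therefore
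$$\frac1{z(\tau)-\zeta}=\tau+\zeta\tau^2+\cdots$$
is analytic and injective for $|\tau|_v<1/R_v$.

If $v$ is archimedean, Bieberbach's inequality $|a_2|\le2$ for univalent functions $\tau+a_2\tau^2+\cdots$ on the unit disc \cite[Theorem 2.2]{Du} gives $|\zeta|_v\le2R_v$. If $v$ is finite, the series $1+\zeta\tau+\cdots$ has no zero in the disc, and its Newton polygon gives $|\zeta|_v\le R_v$. Summing over $v$ with the usual weights, we obtain $h(\zeta)\le h(q)+D^{O(1)}H$.
\end{proof}

\section{Solutions in a ball}\label{sball}

In this section $G_0$ and $G_1$ are any two distinct solutions, and $t\ge\max(1,d(G_0,G_1))$. We use the notation \eqref{ty}, and we put
$$\cB(t)=\{G\in\cG\setminus\{G_0,G_1\}:\ t_G\le t\}.$$
We assume that this set is not empty.

\medskip
\noindent\textbf{Definition of $u_G$.} For $G\ne G_0,G_1$, let $f=G^{g_0}/G_0^{\,g}$ and
$$u_G=\prod_{G_1(\xi)=0}\frac{f}{f(\xi)}\in\Q(x).$$

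This function has degree $gg_0g_1\le k^3$. Its zeros are the roots of $G$, and its poles are the roots of $G_0$.

\begin{lemma}\label{uG}
If $G\in\cB(t)$, then $h(u_G(\alpha_i))\le k^{O(1)}t$ for all $i$.
\end{lemma}

\begin{proof}
Multiplying $f$ by a constant does not change $u_G$. By \eqref{dh}, we can scale $f$ and $G_1^{g_0}/G_0^{g_1}$ so that both have type $(k^2,k^2t)$. Lemma \ref{relation} then gives $h(f(\xi))\le k^{O(1)}t$ at the roots $\xi$ of $G_1$, and the lemma follows.
\end{proof}

\noindent\textbf{Definitions of $E_t$ and $z$.} Let $E_t$ be the subfield of $\Q(x)$ generated by the $u_G$ with $G\in\cB(t)$, and let $m=[\Q(x):E_t]\le k^3$. Let $u$ be one of these generators. Then $[E_t:\Q(u)]\le k^3$, so $E_t$ is generated over $\Q(u)$ by at most $k^3$ of the $u_G$. By the usual proof of the primitive element theorem, $E_t=\Q(u,w)$ for a linear combination $w$ of these with integer coefficients between $0$ and $k^6$. (If $E_t=\Q(u)$, we take $w=u$.) By Lemma \ref{uG}, the functions $u$ and $w$ have type $(k^6,k^{O(1)}t)$. We let $K$ and $z$ be given by Lemma \ref{param}.

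\medskip
Put $\theta_i=z(\alpha_i)$ and $\Theta=\{\theta_1,\dots,\theta_n\}$. The function $z$ is a M\"obius transform of a generator of $E_t$ over $\Q$. So every point of $\Theta$ occurs equally often among the $\theta_i$, and at most $m$ times. In particular $n':=|\Theta|\ge n/k^3$.

If $G=G_0$ or $u_G\in E_t$, let $Z_G$ be the image under $z$ of the set of roots of $G$. These sets are disjoint from one another and from $\Theta$, because $u_G$ is a function of $z$. Let $\mu$ and $\nu_G$ be the uniform probability measures on $\Theta$ and $Z_G$. For $v\in S$ define
$$
U_{G,v}(\theta)=\int\lambda_v(\theta,\zeta)\,d\nu_G(\zeta),\qquad
\bar U_{G,v}=\int U_{G,v}\,d\mu.
$$

Suppose that $u_G\in E_t$. As a function of $z$ it has degree $(\deg u_G)/m$, with zeros $Z_G$ and poles $Z_{G_0}$. In a coordinate defined over $\Q$ each of these sets is a single Galois orbit, so the multiplicities are constant on each of them. Hence
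$$\frac{m}{\deg u_G}\log|u_G|_v=U_{G_0,v}-U_{G,v}+\text{constant}.$$
We evaluate at $\theta_i$ and subtract the mean over $i$. This gives
\begin{equation}\label{formula}
m\,y_G(v,i)=\bar U_{G,v}-U_{G,v}(\theta_i)+U_{G_0,v}(\theta_i)-\bar U_{G_0,v}.
\end{equation}

\begin{lemma}\label{bounds}
There is a number $H$ with $1\le H\le k^{O(1)}t$ such that the following hold for all $v\in S$ and all distinct $G,G'\in\cB(t)\cup\{G_0\}$.
\begin{enumerate}
\item[(i)] $\lambda_v(\zeta,\zeta')\le H$ for $\zeta\in Z_G$ and $\zeta'\in Z_{G'}$.
\item[(ii)] $\bar U_{G,v}\le H$.
\item[(iii)] $\lambda_v(\theta,\theta')\le n^2H$ for distinct $\theta,\theta'\in\Theta\cup Z_{G_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $u$ at the $\alpha_i$ have height at most $k^{O(1)}t$. So do its values at the roots of any $G\in\cB(t)$, by Lemma \ref{relation} applied to $u$ and $u_G$. At the roots of $G_0$ its value is $\infty$. By Lemma \ref{param}, all points of $\Theta$ and of the sets $Z_G$ therefore have height at most $k^{O(1)}t$.

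Now apply \eqref{liou}. In (i) the two points lie in a field of degree at most $k^{O(1)}$, and in (iii) they lie in a field of degree at most $n^2k^{O(1)}$. For (ii), note that for each $\zeta\in Z_G$ the set $\Theta$ is a union of Galois orbits over $K(\zeta)$.
\end{proof}

The next lemma is our gap principle.

\begin{lemma}\label{gap}
For distinct $G,G'\in\cB(t)$ and every place $(v,i)$,
$$\max\big(y_G(v,i),y_{G'}(v,i)\big)\ge-3H.$$
\end{lemma}

\begin{proof}
By \eqref{tri} and Lemma \ref{bounds}(i), one of $U_{G,v}(\theta_i)$ and $U_{G',v}(\theta_i)$ is at most $H+\log2$. For that solution, \eqref{formula} and Lemma \ref{bounds}(ii) give the bound.
\end{proof}

Equation \eqref{resS} survives the passage to the subfield $E_t$, and this gives the following inequality.

\begin{lemma}\label{cross}
Let $G,G'\in\cB(t)$ be distinct. Then
$$
\sum_{v\in S}\Big(\frac1{n'(n'-1)}\sum_{\substack{\theta,\theta'\in\Theta\\ \theta\ne\theta'}}\lambda_v(\theta,\theta')+\iint\lambda_v\,d\nu_G\,d\nu_{G'}-\bar U_{G,v}-\bar U_{G',v}\Big)\le0.
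$$
\end{lemma}

\begin{proof}
For distinct $\theta,\theta'\in\Theta$ and for $\zeta\in Z_G$, $\zeta'\in Z_{G'}$, consider the cross-ratio
$$
\chi=\frac{\det(\bm\theta,\bm\theta')\det(\bm\zeta,\bm\zeta')}{\det(\bm\theta,\bm\zeta)\det(\bm\theta',\bm\zeta')}.
$$
The expression in the lemma is the mean of $-\sum_{v\in S}\log|\chi|_v$ over all such quadruples. Cross-ratios are invariant under M\"obius transformations, so we may replace $z$ by any generator of $E_t$.

Take a generator $P/Q$, where $P,Q$ are coprime forms of degree $m$. We may assume that $P,Q$ is a basis of the lattice of integral forms in $\Q P+\Q Q$. Modulo any prime $p$ the forms $P,Q$ are then linearly independent, so their quotient is transcendental over $\mathbb{F}_p$. It follows that $\tilde G(P,Q)$ is primitive for every primitive form $\tilde G$.

Let $\tilde G$ be the primitive irreducible form whose set of roots is $Z_G$. As $u_G\in E_t$, the forms $\tilde G(P,Q)$ and $G$ have the same roots. Hence $\tilde G(P,Q)$ is a power of $G$, up to sign. Put $\bm\theta_i=(P(\bm\alpha_i),Q(\bm\alpha_i))$, with $\bm\alpha_i$ primitive. This vector has integral coordinates, and $\tilde G(\bm\theta_i)$ is an $S$-unit by \S\ref{ssunits}. So $\det(\bm\theta_i,\bm\zeta)$ is an $S$-unit for every primitive vector $\bm\zeta$ representing a point of $Z_G$. The same holds for $G'$.

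Thus each $\chi$ is a nonzero $S$-integer. The set of quadruples is stable under Galois conjugation, so the product $\Pi$ of all the $\chi$ is a nonzero rational $S$-integer. The product formula gives $\sum_{v\in S}\log|\Pi|_v\ge0$.
\end{proof}

We call $G\in\cB(t)$ \emph{$t$-close} if $y_G(v,i)\le-Lt$ at some place $(v,i)$.

\begin{prop}\label{pball}
At most $r$ elements of $\cB(t)$ are $t$-close. After removing these and at most $n^{19/20}$ further elements, what remains of $\cB(t)$ has diameter at most $n^{-1/20}t$.
\end{prop}

\begin{proof}
Since $3H<Lt$, the first assertion follows from Lemma \ref{gap}. Let $\cB'$ be the set of elements of $\cB(t)$ that are not $t$-close.

We first show that truncating $\lambda_v$ hardly affects these elements. Let $G\in\cB'$, $\zeta\in Z_G$ and $\Lambda=\lambda_v(\theta_i,\zeta)$. If $\Lambda>H+\log2$, then $U_{G_0,v}(\theta_i)\le H+\log2$, by \eqref{tri} and Lemma \ref{bounds}(i). Also $U_{G,v}(\theta_i)\ge\Lambda/k$. So \eqref{formula} gives $-mLt\le3H-\Lambda/k$. In either case $\Lambda\le2k^4Lt$. Put $T=3k^4Lt$. By Lemma \ref{kernel},
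\begin{equation}\label{trunc}
0\le\lambda_v(\theta,\zeta)-\lambda_{v,T}(\theta,\zeta)\le1/n
\qquad(\theta\in\Theta,\ \zeta\in Z_G,\ G\in\cB').
\end{equation}

For finitely supported real measures put $[\omega,\omega']_v=\iint\lambda_{v,T}\,d\omega\,d\omega'$, and let $[\,\cdot\,,\cdot\,]$ be the sum of these forms over $v\in S$. All of them are positive semidefinite. Write $\omega_G=\nu_G-\mu$. Since $0\le\lambda_{v,T}\le T$, we have $[\omega_G,\omega_G]\le2sT$. For distinct $G,G'\in\cB'$ we use Lemma \ref{cross}, \eqref{trunc} and $\lambda_{v,T}\le\lambda_v$. The diagonal contributes $T/n'$ to $[\mu,\mu]_v$, so we obtain
$$[\omega_G,\omega_{G'}]\le\frac{sT}{n'}+\frac{2s}n\le\frac{3sT}{n'}.$$
Let $M=\lceil n^{19/20}\rceil$, so that $M\le n'$. Every sum $\omega$ of at most $M$ distinct measures $\omega_G$ with $G\in\cB'$ then satisfies
$$[\omega,\omega]_v\le[\omega,\omega]\le5sTM.$$

Let $\mathcal{H}\subset\cB'$ have $M$ elements. Denote the unit mass at $\theta\in\Theta$ by $\mathbf{1}_\theta$, so that $[\mathbf{1}_\theta,\mathbf{1}_\theta]_v=T$. We split $\mathcal{H}$ according to the sign of $[\omega_G,\mathbf{1}_\theta]_v$ and apply the Cauchy--Schwarz inequality to each part. This gives
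\begin{equation}\label{sieve}
\sum_{G\in\mathcal{H}}\big|[\omega_G,\mathbf{1}_\theta]_v\big|\le2T\sqrt{5sM}.
\end{equation}
Now define
$$\Delta_G=\sum_{v\in S}\int\big|U_{G,v}(\theta)-[\mu,\mathbf{1}_\theta]_v\big|\,d\mu(\theta).$$
By \eqref{trunc} and \eqref{sieve}, the mean of $\Delta_G$ over $\mathcal{H}$ is at most
$$2sT\sqrt{5s/M}+s/n\le k^{O(1)}n^{-3/40}t\le\tfrac12n^{-1/20}t.$$
As $\mathcal{H}$ was arbitrary, at most $M-1$ elements of $\cB'$ have $\Delta_G>\frac12n^{-1/20}t$. For any two of the others, \eqref{formula} gives
$$
d(G,G')\le\sum_{v\in S}\int|U_{G,v}-U_{G',v}|\,d\mu\le\Delta_G+\Delta_{G'}\le n^{-1/20}t.
$$
\end{proof}

\section{Small solutions, proof of Proposition \ref{psmall}}\label{ssmall}

Let $t\ge1$, and consider a ball of radius $t$ about a solution $G_0$. If it contains at least three solutions, choose $G_1\ne G_0$ in it and apply Proposition \ref{pball}. A set of diameter at most $n^{-1/20}t$ has at most $N(n^{-1/20}t)$ elements. Since $r\ge n/2$, we get
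$$N(t)\le2+r+n^{19/20}+N(n^{-1/20}t)\le2r+N(n^{-1/20}t).$$

To obtain $N(1)\le3r$, it now suffices to show that $N(n^{-1/20})\le2$. Suppose that $G_0,G,G'$ are distinct and that $G,G'$ are within distance $n^{-1/20}$ of $G_0$. By \eqref{dh}, there are constant multiples $u$ of $G^{g_0}/G_0^{\,g}$ and $w$ of $G'^{\,g_0}/G_0^{\,g'}$ such that
$$h(u(\alpha_i))+h(w(\alpha_i))\le2k^2n^{-1/20}\qquad(1\le i\le n).$$
At least $n/k^2$ of the points $(u(\alpha_i),w(\alpha_i))$ are distinct. They lie on the curve in $\mathbb{G}_m^2$ parametrized by $(u,w)$, which has degree at most $2k^2$. If $(a,b)\in\Z^2$ is nonzero, then $u^aw^b$ has a zero or a pole at a root of $GG'$. So the curve is not a translate of a subtorus. This contradicts Lemma \ref{bogo}, and the proposition is proved.

\section{Large solutions, proof of Proposition \ref{pfree}}\label{sfree}

From now on $G_0$ and $\rho$ are as in section \ref{sstrategy}, and $G_1\ne G_0$ is a fixed solution within distance $\rho$ of $G_0$. Then $|\cB(\rho)|>3r-2$, and section \ref{sball} applies for every $t\ge\rho$. A large solution that is attached to no place will be called \emph{free}.

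\begin{lemma}\label{shell}
For any $t>0$, at most $n^{19/20}$ free solutions satisfy $t/2<t_G\le t$.
\end{lemma}

\begin{proof}
We may assume that $t>n^4\rho$. Since $|\cB(\rho)|>r+n^{19/20}$, the set of small diameter in Proposition \ref{pball} meets $\cB(\rho)$. All its elements therefore satisfy $t_G\le\rho+n^{-1/20}t\le t/2$. A free solution with $t_G\le t$ is not $t$-close. So the solutions in question are among the further elements removed in Proposition \ref{pball}.
\end{proof}

\begin{lemma}\label{far}
Let $t\ge\rho$, and let $G$ be a large solution with $u_G\in E_t$ and $t_G\ge n^3t$. Then $G$ is attached to some place.
\end{lemma}

\begin{proof}
We use the coordinate $z$ and the number $H$ that belong to the radius $t$. Formula \eqref{formula} holds for $G$, since it only requires that $u_G\in E_t$. For each $v$ the numbers $y_G(v,i)$ have sum zero. Hence, for some $v\in S$,
\begin{equation}\label{parts}
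\frac1n\sum_i\max\big(0,y_G(v,i)\big)=\frac1n\sum_i\max\big(0,-y_G(v,i)\big)\ge\frac{t_G}s.
\end{equation}

Put $H'=n^2H+\log2$, so that $2H'<t_G/s$. Let $I$ be the set of indices $i$ with $U_{G,v}(\theta_i)>H'$. By \eqref{tri} and Lemma \ref{bounds}(iii), each $\zeta\in Z_G$ satisfies $\lambda_v(\theta,\zeta)>H'$ for at most one $\theta\in\Theta$. Therefore $|I|\le km\le k^4$.

By \eqref{parts} there is an index $l$ with $y_G(v,l)\ge t_G/s$. For $i\notin I$, formula \eqref{formula} and Lemma \ref{bounds}(iii) give
$$m\big(y_G(v,l)-y_G(v,i)\big)\le U_{G,v}(\theta_i)+U_{G_0,v}(\theta_l)\le2H'.$$
So $y_G(v,i)>0$ for $i\notin I$, and only indices in $I$ contribute to the second sum in \eqref{parts}. For one of them,
$$y_G(v,i)\le-\frac{nt_G}{sk^4}\le-Lt_G.$$
\end{proof}

The fields $E_t$ with $t\ge\rho$ form an increasing chain of subfields of index at most $k^3$ in $\Q(x)$. So there are at most $1+3\log_2k$ different ones. Let $\rho=\rho_1<\dots<\rho_J$ be the radii at which they first appear.

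Let $G$ be free, and let $\rho_j$ be the largest of these radii that does not exceed $t_G$. Then $u_G\in E_{t_G}=E_{\rho_j}$, and Lemma \ref{far} shows that $\rho_j\le t_G<n^3\rho_j$. These $J$ intervals are covered by $\ll\log^2n$ intervals of the form $(t/2,t]$. Proposition \ref{pfree} now follows from Lemma \ref{shell}.

\section{Attached solutions, proof of Proposition \ref{pattached}}\label{sattached}

As in \cite{BS}, we combine a gap principle with the Thue--Siegel method. Our exponent of approximation is smaller than $\sqrt n$, so we need three variables instead of two. The proof of the next lemma follows the standard pattern of \cite[Chapter 6]{BG}.

\begin{lemma}\label{three}
Let $v\in S$, and let $\beta\in\Qb$ have degree at most $n$. There are no algebraic numbers $\eta_1,\eta_2,\eta_3$ of degree at most $k^3$ whose heights $h_1,h_2,h_3$ satisfy
$$h_1\ge n^2(1+h(\beta)),\qquad h_2\ge n^2h_1,\qquad h_3\ge n^2h_2,$$
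and for which $\log|\beta-\eta_j|_v\le-n^{3/8}h_j$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Suppose that such numbers exist. Let $X$ be large in terms of all the data, and put $q_j=\lfloor X/h_j\rfloor$ and $\tau=n^{-1/3}$. Note that $q_1(1+h(\beta))\le X/n^2$.

We look for a nonzero $A\in\Z[x_1,x_2,x_3]$, of degree at most $q_j$ in $x_j$, with index at least $\tau$ at $(\beta,\beta,\beta)$. There are more than $q_1q_2q_3$ unknown coefficients, and there are $(\tau^3/6+o(1))q_1q_2q_3$ linear conditions over $\Q(\beta)$. The coefficients of these conditions have joint height at most $3q_1(h(\beta)+\log2)$. As $n\tau^3=1$, the Dirichlet exponent in Siegel's lemma is at most $1/5+o(1)$. So there is such a polynomial with coprime coefficients and with
$$h(A)\le q_1(1+h(\beta))\le X/n^2;$$
compare \cite[Lemma 6.3.4]{BG}.

Lemma \ref{roth} applies with $\sigma=n^{-3/2}$. It shows that the index of $A$ at $\bm\eta=(\eta_1,\eta_2,\eta_3)$ is at most $6n^{-3/8}\le\tau/2$. Hence some divided derivative $A^*$ of $A$ has $A^*(\bm\eta)\ne0$ and has index at least $\tau/2$ at $(\beta,\beta,\beta)$. Its coefficients are integers, and $\log\|A^*\|\le h(A)+6q_1\log2\le6X/n^2$.

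The $v$-adic absolute values of the Taylor coefficients of $A^*$ at $(\beta,\beta,\beta)$ have sum at most
$$\|A^*\|\big(2\max(1,|\beta|_v)\big)^{3q_1}\le e^X,$$
because $q_1\log\max(1,|\beta|_v)\le q_1nh(\beta)\le X/n$. Each exponent $(i_1,i_2,i_3)$ that occurs in the expansion satisfies $\sum_ji_jh_j\ge(\tau/2)\min_jq_jh_j\ge\tau X/3$. Therefore
$$\log|A^*(\bm\eta)|_v\le X-\tfrac13n^{1/24}X.$$
On the other hand, $A^*(\bm\eta)$ is a nonzero number of degree at most $k^9$ and height at most $4X$. So $\log|A^*(\bm\eta)|_v\ge-4k^9X$, which is a contradiction.
\end{proof}

Fix a place $(v,i)$ and a solution $G_2\in\cB(\rho)$. Put $w=u_{G_2}$ and $\beta=w(\alpha_i)$. The degree of $\beta$ lies between $n/k^3$ and $n$, and $h(\beta)\le k^{O(1)}\rho$ by Lemma \ref{uG}.

\begin{lemma}\label{approx}
For each large solution $G$ attached to $(v,i)$ there is an algebraic number $\eta$ of degree at most $k^3$ such that
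$$t_G/n\le h(\eta)\le nt_G,\qquad\log|\beta-\eta|_v\le-n^{3/8}h(\eta).$$
\end{lemma}

\begin{proof}
Write $t=t_G$. By the definition of $y_G$ and Lemma \ref{uG},
$$
\log|u_G(\alpha_i)|_v=(\deg u_G)\,y_G(v,i)+\frac1n\sum_l\log|u_G(\alpha_l)|_v\le-Lt+k^{O(1)}t.
$$
Let $\Phi\in\Z[X,Y]$ be the relation between $w$ and $u_G$ given by Lemma \ref{relation}. Its partial degrees are at most $k^3$, and $\log\|\Phi\|\le k^{O(1)}t$. Put $p(X)=\Phi(X,0)$, a nonzero polynomial. We have $\Phi(\beta,u_G(\alpha_i))=0$ and $\log\max(1,|\beta|_v)\le nh(\beta)\le t$. Hence
$$\log|p(\beta)|_v\le-Lt+k^{O(1)}t.$$
The leading coefficient of $p$ has $v$-adic absolute value at least $1/\|\Phi\|$. So the product of $|\beta-\eta|_v$ over the roots $\eta$ of $p$, counted with multiplicity, is at most $e^{-Lt/2}$. In particular $p$ has a root $\eta$ with
$$\log|\beta-\eta|_v\le-\frac{Lt}{2k^3}.$$
This root has degree at most $k^3$ and height at most $k^{O(1)}t$. As $L=n^{2/5}$ and $2/5>3/8$, only the lower bound for $h(\eta)$ remains to be proved.

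The degree of $\beta$ exceeds $k^3$, so $\eta\ne\beta$, and \eqref{liou} gives
$$\frac{Lt}{2k^3}\le nk^3\big(h(\beta)+h(\eta)+\log2\big).$$
Since $t>n^4\rho$, it follows that $h(\eta)\ge t/n$.
\end{proof}

Let $G,G'$ be distinct large solutions attached to $(v,i)$, with $t_G\le t_{G'}$. Then $y_G(v,i)$ and $y_{G'}(v,i)$ are both at most $-Lt_G$. Lemma \ref{gap}, for the radius $t_{G'}$, gives $Lt_G\le k^{O(1)}t_{G'}$. Hence
$$t_{G'}\ge n^{1/3}t_G.$$

Suppose now that $25$ large solutions are attached to $(v,i)$. Order them by their distance from $G_0$, and select the first, the thirteenth and the last. The first of the three distances exceeds $n^4\rho$, and each of the other two is at least $n^4$ times the preceding one. The numbers $\eta_1,\eta_2,\eta_3$ given by Lemma \ref{approx} then satisfy
$$h(\eta_1)\ge n^3\rho\ge n^2(1+h(\beta)),\qquad h(\eta_{j+1})\ge n^2h(\eta_j)\quad(j=1,2).$$
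This contradicts Lemma \ref{three}. Proposition \ref{pattached} follows, and the proof of Theorem \ref{th2} is complete.

\begin{thebibliography}{99}

\bibitem{Ak} S. Akhtari, \emph{Representation of unity by binary forms}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2129--2155.

\bibitem{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. \textbf{150} (2009), 407--442.

\bibitem{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Diophantine problems related to discriminants and resultants of binary forms}, in: Diophantine Geometry, CRM Series 4, Ed. Norm., Pisa, 2007, 45--63.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.

\bibitem{Ch} G. V. Chudnovsky, \emph{The number of solutions of Thue equations of large discriminant}, preprint, 2026, arXiv:2612.21151.

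\bibitem{DP} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 489--543; errata, \textbf{29} (2000), 729--731.

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{E95} J.-H. Evertse, \emph{The number of solutions of decomposable form equations}, Invent. Math. \textbf{122} (1995), 559--601.

\bibitem{E97a} J.-H. Evertse, \emph{The number of algebraic numbers of given degree approximating a given algebraic number}, in: Analytic Number Theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. 247, 1997, 53--83.

\bibitem{E97b} J.-H. Evertse, \emph{The number of solutions of the Thue--Mahler equation}, J. Reine Angew. Math. \textbf{482} (1997), 121--149.

\bibitem{E02} J.-H. Evertse, \emph{On resultant inequalities}, Acta Arith. \textbf{105} (2002), 67--101.

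\bibitem{FR} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{Gy} K. Gy\H{o}ry, \emph{Some applications of decomposable form equations to resultant equations}, Colloq. Math. \textbf{65} (1993), 267--275.

\bibitem{Po} D. Poulakis, \emph{Bounds for the minimal solution of genus zero Diophantine equations}, Acta Arith. \textbf{86} (1998), 51--90.

\bibitem{Sl} H. P. Schlickewei, \emph{Inequalities for decomposable forms}, Ast\'erisque \textbf{41--42} (1977), 267--271.

\bibitem{Sc} W. M. Schmidt, \emph{Inequalities for resultants and for decomposable forms}, in: Diophantine Approximation and its Applications, Academic Press, 1973, 235--253.

\bibitem{Th} A. Thue, \emph{\"Uber Ann\"aherungswerte algebraischer Zahlen}, J. Reine Angew. Math. \textbf{135} (1909), 284--305.

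\bibitem{Wi} E. Wirsing, \emph{On approximations of algebraic numbers by algebraic numbers of bounded degree}, in: 1969 Number Theory Institute, Proc. Sympos. Pure Math. 20, Amer. Math. Soc., 1971, 213--247.

\end{thebibliography}

\end{document}
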